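# Exact multiscaling of the areas between coalescing Brownian walkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time asymptotics of every mixed moment, with real non-negative exponents, of the areas enclosed by coalescing Brownian motions. The growth exponent is explicit, and at most one logarithmic factor occurs. In particular, the correlation function of $n$ consecutive areas grows like $t^{3/2}\ln t$ for every $n\ge3$. This proves the multiscaling that Welinder, Pruessner and Christensen inferred from simulations, and excludes the squared logarithm they fitted for $n=4$. The three point function is obtained exactly at all times.

## 1. Introduction

A family of moments obeys gap scaling if its growth exponents are equally spaced, and shows multiscaling otherwise. The area between two coalescing random walkers is of the first kind: its $q$th moment up to time $t$ grows like $t^{(3q-1)/2}$ [2, 3]. This area describes the size of an avalanche in directed sandpiles.

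Welinder, Pruessner and Christensen [1] asked how products of consecutive areas $s_1,s_2,\dots$ behave. They calculated the two point function exactly and found $\langle s_1s_2\rangle\propto t^{3/2}$, compared with $\langle s_1\rangle\propto t$. Beyond this they relied on simulations, fitting $\langle s_1s_2s_3\rangle/t^{3/2}$ by a linear function of $\ln t$ and $\langle s_1s_2s_3s_4\rangle/t^{3/2}$ by a quadratic one. They left a proof of multiscaling open.

More is known about related observables. The positions of coalescing walkers at a fixed time show multiscaling [4] and obey Pfaffian and determinantal formulae [5, 6]. Areas, however, depend on whole trajectories. They correspond to masses in aggregation with injection [7], for which Rajesh and Majumdar calculated the two point function [8]. Connaughton, Rajesh and Zaboronski [9] obtained the homogeneity exponent of the stationary $n$-mass distribution exactly for $n=2$, and by an $\epsilon$-expansion for larger $n$. Two-avalanche distributions in directed sandpiles are treated in [10]. Homogeneity exponents describe areas of comparable size, whereas the products in [1] turn out to be dominated by areas of widely different sizes. To our knowledge, their asymptotics have not been derived for any $n\ge3$.

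Here we solve this problem for all $n$ and all non-negative powers of the areas. The tools are classical: the duality of coalescing paths [11], Sommerfeld's integrals for a wedge [12], the Karlin–McGregor reflection argument [13], and the relation between non-colliding motions and random matrices [14, 15].

Section 2 defines the model and states the result. Section 3 contains the derivations, which are summarised in section 4.

## 2. Model

The walkers $r_0,\dots,r_n$ are Brownian motions with diffusion constant $D/2$, started at $y_0<\dots<y_n$. They move independently until they meet, and together afterwards. The areas are
$$s_i(t)=\int_0^t\big(r_i(u)-r_{i-1}(u)\big)\,du .$$
A common drift does not affect them. We set $D=1$, so that each walker is a standard Brownian motion. For the equal spacing $y_i=ix_0$ of [1] we also set $x_0=1$. Dimensions are restored by replacing $t$ with $T=Dt/x_0^2$ and measuring areas in units of $x_0^3/D$.

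We write $P_y$ and $\langle\cdot\rangle_y$ for probability and expectation, and $\langle X;A\rangle=\langle X1_A\rangle$. Further notation is
$$\|y\|=\max_i|y_i|,\qquad V(y)=\prod_{i<j}(y_j-y_i),\qquad p_j=\tfrac12 j(j+1).$$
Thus $V$ has degree $p_j$ in $j+1$ variables. The constant $C$ may change from line to line.

For real $a_1,\dots,a_n\ge0$ with sum $|a|$, the observables and their Brownian scaling are
$$M_a(y;t)=\Big\langle\prod_{i=1}^n s_i(t)^{a_i}\Big\rangle_y,\qquad M_a(\ell y;\ell^2t)=\ell^{3|a|}M_a(y;t).\tag{1}$$
Zero exponents are allowed, so products of non-adjacent areas are included. Let $b_1\ge\dots\ge b_n$ be the $a_i$ in decreasing order, and put
$$\gamma(a)=\frac12\sum_{j=1}^n\max(3b_j-j,0),\qquad m(a)=\#\{j:3b_j=j\}.\tag{2}$$
Since $3b_j-j$ is strictly decreasing, $m(a)$ is $0$ or $1$.

**Theorem.** *For every $a$ and $y$ there is a constant $0<A_a(y)<\infty$ such that*
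$$M_a(y;t)\sim A_a(y)\,t^{\gamma(a)}(\ln t)^{m(a)}\qquad(t\to\infty).\tag{3}$$
*In particular, for equal spacing,*
$$\langle s_1s_2\cdots s_n\rangle\sim c_n\,t^{3/2}\ln t\qquad\text{for every }n\ge3,\tag{4}$$
*with $c_n>0$ given by (24). For $n=3$,*
$$\langle s_1s_2s_3\rangle=\frac{8\sqrt3}{\pi^{3/2}}\,t^{3/2}\ln\frac{t}{t_*}+O(t),\tag{5}$$
*where, with $\gamma_E$ Euler's constant,*
$$\ln t_*=\gamma_E+\ln\frac7{12}-\frac{47}{30}+\frac{\sqrt3}{540}\Big(311\pi+286\arctan\frac1{3\sqrt3}\Big).$$

The following picture guides the proof. Keeping $j$ gaps open up to the length scale $\ell$ has probability of order $\ell^{-p_j}$ [15]. The $j$th open gap therefore costs a factor $\ell^{-j}$, and it gains a factor $\ell^{3b_j}$ from its area. If $3b_j>j$, it stays open up to the scale $\sqrt t$. If $3b_j<j$, it closes early. If $3b_j=j$, all scales contribute equally and a logarithm results.

## 3. Results

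We first calculate the three point function and extract (5). We then prove (3) by an independent probabilistic argument. The last part combines the two approaches to give the amplitudes $c_n$.

### 3.1. Exact calculations

Coalescing Brownian motions can be coupled to a second coalescing family that runs backwards in time, so that forward and backward paths never cross [11]. Hence a given space-time point lies between $r_{i-1}$ and $r_i$, almost surely, exactly when its backward path ends in $I_i=(y_{i-1},y_i)$.

Write each area as an integral over such a point. Backward paths that end in different intervals have not met, so they may be replaced by independent paths restricted not to meet. Reversing each of them with respect to Lebesgue measure gives
$$\langle s_1\cdots s_n\rangle_y=\int_{I_1\times\dots\times I_n}\Psi_n(x;t)\,dx,\tag{6}$$
$$\Psi_n(x;t)=\int_{[0,t]^n}P_x\big(B_i\ne B_j\text{ on }[0,\min(u_i,u_j)]\text{ for all }i<j\big)\,du_1\cdots du_n .$$
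Here $B_1,\dots,B_n$ are independent Brownian motions started at $x_1<\dots<x_n$. Let $\zeta$ be their first collision time, and let $B^{(i)}$ be $B$ with the $i$th component removed. Splitting the integral according to the smallest $u_i$ yields the closed hierarchy
$$\Psi_1=t,\qquad \Psi_n(x;t)=\sum_{i=1}^n\int_0^t\big\langle\Psi_{n-1}(B^{(i)}(u);t-u);\,\zeta>u\big\rangle_x\,du.\tag{7}$$

#### 3.1.1. Three point correlation function

Put $g_1=x_2-x_1$, $g_2=x_3-x_2$, $g_3=g_1+g_2$, and
$$z=Re^{i\phi}=g_3+i(g_1-g_2)/\sqrt3 .$$
The ordered configurations form the wedge $|\phi|<\pi/6$, and the generator of the motion is the planar Laplacian $\nabla^2$. Each $g_j$ is a linear function with unit gradient, and $V=g_1g_2g_3=\frac14\mathrm{Re}\,z^3$.

By (7), the Laplace transform of $\Psi_2$ at separation $g$ is $2\lambda^{-3}(1-e^{-\sqrt\lambda g})$. The transform of $\Psi_3$ is therefore $\lambda^{-4}U(\sqrt\lambda x)$, where $U$ is the unique bounded solution of
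$$(1-\nabla^2)U=2\sum_{j=1}^3(1-e^{-g_j}),\qquad U=0\ \text{ at }\phi=\pm\pi/6.\tag{8}$$
Since $(1-\partial_g^2)(ge^{-g})=2e^{-g}$, we write
$$U=6-6\big(e^{-g_1}+e^{-g_2}-e^{-g_3}\big)-\sum_{j=1}^3g_je^{-g_j}+2H.\tag{9}$$
It remains to find a bounded $H$ with $\nabla^2H=H$ and boundary values $g_3e^{-g_3}$.

Let $f(R,w)=R\sinh w\,e^{-R\cosh w}$ and take
$$H=\frac{3\sqrt3}{\pi}\,\mathrm{PV}\!\int_{-\infty}^{\infty}\frac{f(R,w+i\phi)}{\sinh3w}\,dw .$$
This solves $\nabla^2H=H$, because $-f(R,w+i\phi)$ is the $w$-derivative of the plane wave $e^{-R\cosh(w+i\phi)}$. It is even in $\phi$, because $f$ is odd in $w$.

For $\phi>0$, move the contour to $\mathrm{Im}\,w=-\phi$. The half residue at $w=0$ contributes $\sqrt3R\sin\phi\,e^{-R\cos\phi}$. In the remaining integral only the odd part of $1/\sinh3(w-i\phi)$ survives. Substituting $\xi=R\cosh w$ gives
$$H=|g_1-g_2|e^{-g_3}+\frac{6\sqrt3}{\pi}\int_R^\infty h(\xi)e^{-\xi}\,d\xi,\tag{10}$$
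$$h(\xi)=\frac{\sinh3w\,\cos3\phi}{\sinh^23w+\sin^23\phi}=\frac{V\sqrt{\xi^2-R^2}\,(\xi^2-R^2/4)}{(\xi^2-g_1^2)(\xi^2-g_2^2)(\xi^2-g_3^2)} .$$
Since $0\le h\le1/\sinh3w$, the integral is at most $CRe^{-R}$. On the sides of the wedge $h=0$ and $|g_1-g_2|=g_3$, so $H$ has all the required properties.

The inverse Laplace transform of $\lambda^{-1-q/2}e^{-\xi\sqrt\lambda}$ is
$$\Phi_q(\xi)=(4t)^{q/2}\,\mathrm{i}^q\mathrm{erfc}\big(\xi/\sqrt{4t}\big),$$
where $\mathrm i^q\mathrm{erfc}$ is the $q$-fold integral of the complementary error function. We obtain
$$\begin{aligned}\Psi_3(x;t)={}&t^3-6\big[\Phi_6(g_1)+\Phi_6(g_2)-\Phi_6(g_3)\big]-\sum_{j=1}^3g_j\Phi_5(g_j)\\&+2|g_1-g_2|\,\Phi_5(g_3)+\frac{12\sqrt3}{\pi}\int_R^\infty h(\xi)\Phi_5(\xi)\,d\xi .\end{aligned}\tag{11}$$
Together with (6), this gives the three point function for all times and all starting points.

#### 3.1.2. Large time expansion

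Each $\Phi_q$ is $t^{q/2}$ times a smooth, rapidly decaying function of $\xi/\sqrt t$, and $h(\xi)=V\xi^{-3}+O(\xi^{-5})$. Taylor expansion of (11) thus shows that $\Psi_3$ is a linear combination of $t^3$, $t^{5/2}$, $t^2$, $t^{3/2}\ln t$ and $t^{3/2}$, up to an error $O(t)$. The error is uniform for $R$ in compact subsets of $(0,\infty)$. The coefficients can therefore be read off from the Laplace transform at small $\lambda$, that is, from $U$ at small $R$.

The function
$$W=-\tfrac12R^3\cos\phi-\frac{3\sqrt3}{2\pi}\mathrm{Re}(z^3\ln z)$$
vanishes on the sides of the wedge and satisfies $\nabla^2W=-4g_3$. Since $\nabla^2(g_1g_2)=-1$, we have $0\le U\le6\langle\zeta\rangle_x\le6g_1g_2$. Hence (8) gives $\nabla^2(U-W)=O(R^2)$.

After odd reflection in the sides, $U-W$ is therefore a harmonic polynomial of degree at most three, plus $o(R^3)$. The reflection symmetry allows only $\mathrm{Re}\,z^3$, so
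$$U=W+\beta\,\mathrm{Re}\,z^3+o(R^3).\tag{12}$$

To find $\beta$, set $\phi=0$ in (9) and (10):
$$U=6-(12+R)e^{-R/2}+(6-R)e^{-R}+\frac{12\sqrt3}{\pi}RJ(R),\qquad J(R)=\int_0^\infty\frac{e^{-R\cosh w}}{4\cosh^2w-1}\,dw .$$
Here $J(0)=\pi/(6\sqrt3)$, $J'(0)=-\pi/(4\sqrt3)$, and
$$4J''-J=K_0(R)=-\ln(R/2)-\gamma_E+o(1).$$
Integrating twice and comparing with (12) gives
$$\beta=-\frac58+\frac{3\sqrt3}{2\pi}\Big(\frac32-\gamma_E+\ln2\Big).$$
The inverse transform of $\lambda^{-5/2}\ln\lambda$ is $t^{3/2}\big(\frac83-\gamma_E-2\ln2-\ln t\big)/\Gamma(5/2)$. Consequently
$$\Psi_3=\frac{4t^{3/2}}{3\sqrt\pi}\Big[W+4\beta V+\frac{3\sqrt3}{\pi}V\Big(\ln t-\frac83+\gamma_E+2\ln2\Big)\Big]+O(t).\tag{13}$$

For equal spacing, (6) is an integral over a unit cube on which $R\ge1$. On this cube $\int V\,dx=2$ and $\int R^3\cos\phi\,dx=28/3$.

For the logarithmic term, write $z=\sum_j\omega_jx_j$ with $\omega_{1,3}=\mp1-i/\sqrt3$ and $\omega_2=2i/\sqrt3$. The function $F(z)=z^6(\ln z-\frac{37}{60})/120$ has third derivative $z^3\ln z$. Evaluating it at the corners of the cube gives
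$$\begin{aligned}\int z^3\ln z\,dx&=\frac{1}{\omega_1\omega_2\omega_3}\sum_{j=1}^3\big[F(2+\omega_j)-F(2-\omega_j)\big]\\&=4\ln\frac{28}{3}-\frac{74}{15}+\frac{\sqrt3}{135}\Big(21\pi+286\arctan\frac1{3\sqrt3}\Big).\end{aligned}$$
Inserting these three integrals into (13) proves (5).

### 3.2. General moments

Gap $i$ is called open until $r_{i-1}$ and $r_i$ meet. The closing times are almost surely finite and distinct. We order them as $\sigma_n<\dots<\sigma_1$, so that at least $j$ gaps are open exactly before $\sigma_j$. The scale reached at time $u$, and the time needed to reach the scale $\ell$, are
$$L(u)=\max\Big\{\sqrt u,\ \max_{v\le u}\|r(v)\|\Big\},\qquad\theta(\ell)=\inf\{u:L(u)\ge\ell\}.$$
Note that $s_i(u)\le2L(u)^3$, and that an area stops growing when its gap closes. We write $\mathcal F_u$ for the history up to time $u$, and $\Pi(t)=\prod_is_i(t)^{a_i}$.

#### 3.2.1. Upper bounds

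The basic estimate is that, for $\|y\|\le\ell\le\ell'$,
$$P_y\big(\theta(\ell')<\sigma_j\mid\mathcal F_{\theta(\ell)}\big)\le C(\ell/\ell')^{p_j}.\tag{14}$$

To prove it, rescale to $\ell'=1$; we may assume $\ell\le1/2$. On the event in question some $j+1$ walkers are still distinct at $\theta(1)$. They can be chosen to include a walker of maximal modulus at that time.

There are finitely many such choices. It therefore suffices to consider $j+1$ independent motions started at a point $x$ with $\|x\|\le\ell$, and to bound the probability that they leave the cylinder $(-1,1)^{j+1}\times[0,1-\theta(\ell))$ before colliding.

Exchange two motions at the first collision, as in [13]. This shows that the probability equals the expectation $Q(x)$ of $\operatorname{sgn}V$ at the exit point. The function $Q$ is antisymmetric. It is also a time slice of a solution of the heat equation bounded by $1$, taken at a time at least $3/4$ from the end of the cylinder. By interior estimates, its derivatives of order $p_j$ are bounded by a constant on $\|x\|\le1/2$.

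Antisymmetric polynomials are divisible by $V$, so all Taylor coefficients of $Q$ at $0$ of degree below $p_j$ vanish. Hence $|Q(x)|\le C\|x\|^{p_j}$, which proves (14).

Now let $\|y\|\le1$ and $t\ge2$, and put $\rho_j=\max\{2,L(\min(\sigma_j,t))\}$, so that $\rho_1\ge\dots\ge\rho_n$. For each fixed $N$ and all $\ell_j\in\{1,2,4,\dots\}$ we claim
$$P_y(\rho_j>\ell_j\text{ for all }j)\le C\prod_{j=1}^n\ell_j^{-j}\min(1,\sqrt t/\ell_j)^N.\tag{15}$$
We may assume $\ell_1\ge\dots\ge\ell_n$. Put $\ell_j'=\min(\ell_j,\sqrt t)$ and $\ell'_{n+1}=1$. The event implies $\theta(\ell_j')<\sigma_j$ whenever $\ell_j>1$. Successive conditioning with (14) bounds the probability of these conditions by
$$C\prod_j(\ell'_{j+1}/\ell'_j)^{p_j}=C\prod_j(\ell_j')^{-j}.$$
This proves (15) if $\ell_1\le2\sqrt t$. Otherwise some walker must, after $\theta(\sqrt t)$, also travel a distance $\ell_1/2$ within time $t$. That costs a further factor $Ce^{-\ell_1^2/8t}$, which supplies all the missing powers.

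Next, $\Pi(t)\le C\prod_j\rho_j^{3b_j}$, because the product is largest when large exponents are paired with large scales. Summing (15) over dyadic cells gives, for any intervals $\mathcal J_j$,
$$\big\langle\Pi(t);\ \rho_j\in\mathcal J_j\text{ for all }j\big\rangle_y\le C\prod_{j=1}^n\ \sum_{\substack{\ell=1,2,4,\dots\\(\ell,2\ell]\cap\mathcal J_j\ne\emptyset}}\ell^{3b_j-j}\min(1,\sqrt t/\ell)^N.\tag{16}$$
Fix $N>3b_1$. The unrestricted $j$th sum is of order $t^{(3b_j-j)/2}$, $\ln t$ or $1$, according as $3b_j-j$ is positive, zero or negative. Therefore
$$M_a(y;t)\le C\Lambda_a(t),\qquad\Lambda_a(t)=t^{\gamma(a)}(\ln t)^{m(a)}.\tag{17}$$

We record two further facts. First, (17) holds uniformly for $y$ in any bounded set, by scaling. It also holds when bounded non-negative constants are added to the areas, since $\rho_j\ge2$. Second, comparing the sums factor by factor gives
$$\Lambda_{a'}=o(\Lambda_a)\quad\text{if all }b'_j\le b_j,\text{ and }b_j'<b_j\text{ for some }j\text{ with }3b_j\ge j.\tag{18}$$

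#### 3.2.2. Small initial spacing

Let $G\ge0$ be a bounded continuous function of either

- (a) the areas $s_i(1)$, or
- (b) the areas, the positions and $L$ at time $\sigma_n$, together with the index of the gap that closes then.

Suppose that $G=0$ unless $L(\sigma_n)>\eta$, for some $\eta>0$. We show that there is a finite number $\mathcal N(G)$ such that
$$\epsilon^{-p_n}\langle G\rangle_{\epsilon y}\to V(y)\,\mathcal N(G)\qquad(\epsilon\to0),\quad\text{uniformly for }\|y\|\le1.\tag{19}$$

Take $\delta<\min(1,\eta^2)$. For small $\epsilon$, the rescaled form of (15) gives
$$P_{\epsilon y}\big(L(\sigma_n)>\eta,\ \sigma_n\le\delta\big)\le C(\epsilon/\eta)^{p_n}\sqrt\delta/\eta.\tag{20}$$

On $\{\sigma_n>\delta\}$ we use the following fact [14, 15]. Restrict the paths on $[0,\delta]$ to have no collision, and weight them by $V(r(\delta))/V(y)$. The resulting law is that of the ordered eigenvalues $Y^y(u)$ of $\mathrm{diag}(y)+\mathsf H(u)$, where $\mathsf H$ is Hermitian Brownian motion with diagonal entries of variance $u$. Thus
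$$\epsilon^{-p_n}\langle G;\sigma_n>\delta\rangle_{\epsilon y}=V(y)\Big\langle\frac{\widetilde G(Y^{\epsilon y})}{V(Y^{\epsilon y}(\delta))}\Big\rangle,\tag{21}$$
where $\widetilde G$ is the conditional expectation of $G$ given the path up to time $\delta$.

The function $\widetilde G$ is bounded and depends only on the areas, the positions and $L$ at time $\delta$. It is continuous wherever the positions are distinct. In case (a), this follows by running two starting configurations in one coalescing system: the mean distance between corresponding walkers is constant in time, so the areas are continuous in mean. In case (b), it follows by translating the driving motions, because two motions cross immediately after first meeting, and two collisions almost surely do not coincide.

Weyl's inequality gives $\|Y^{\epsilon y}(u)-Y^0(u)\|\le\epsilon$ for all $u$. Bounding the shifted Gaussian matrix density by a centred one of twice the variance shows that $Y^{\epsilon y}(\delta)$ has density at most $C_\delta V(x)^2e^{-\sum x_i^2/4\delta}$. Hence $1/V(Y^{\epsilon y}(\delta))$ has bounded second moment.

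The expectation on the right of (21) therefore converges, uniformly in $y$, to
$$\mathcal N_\delta(G)=\big\langle\widetilde G(Y^0)/V(Y^0(\delta))\big\rangle .$$
By (21) and (14), this increases to a finite limit $\mathcal N(G)$ as $\delta\downarrow0$. Together with (20), this proves (19).

#### 3.2.3. Large exponents

Suppose that $b_n\ge n/3$. We prove that there is $0<\kappa(a)<\infty$ with
$$\frac1{\Lambda_a(t)}\Big\langle\prod_i\big(v_i+s_i(t-u)\big)^{a_i}\Big\rangle_y\to\kappa(a)V(y),\tag{22}$$
uniformly for bounded $\|y\|$ and bounded $u,v_i\ge0$. For $n=0$ we read this with $\kappa=V=\Lambda=1$.

It suffices to treat $u=v_i=0$ and $\|y\|\le1$. Indeed, for any $\nu>0$ and bounded $v_i$,
$$s^{a_i}\le(v_i+s)^{a_i}\le(1+\nu)s^{a_i}+C_\nu .$$
When the product is expanded, each term containing $C_\nu$ has an exponent replaced by zero, and is negligible by (17) and (18). The time shift is harmless because $\Lambda_a(t-u)\sim\Lambda_a(t)$. Scaling reduces the problem to $\|y\|\le1$, since in the present case $2\gamma(a)=3|a|-p_n$.

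*The case $b_n>n/3$.* With $\epsilon=t^{-1/2}$, equation (1) reads
$$t^{-\gamma(a)}M_a(y;t)=\epsilon^{-p_n}\langle\Pi(1)\rangle_{\epsilon y}.$$
Choose continuous cutoffs $0\le\varphi_\eta\le1$ with compact support in $(0,\infty)^n$, equal to $1$ on $[\eta,1/\eta]^n$ and increasing as $\eta\downarrow0$. Then (19) applies to $G_\eta=\Pi(1)\varphi_\eta(s(1))$, because the smallest area is at most $2L(\sigma_n)^3$.

For $0<\nu<b_n-n/3$ we have
$$1-\varphi_\eta(s)\le\eta^\nu\sum_i(s_i^\nu+s_i^{-\nu}).$$
Changing one exponent by $\pm\nu$ leaves all exponents above $n/3$. So (17), applied to the changed exponents and rescaled, gives
$$\epsilon^{-p_n}\langle\Pi(1)-G_\eta\rangle_{\epsilon y}\le C\eta^\nu.$$
This proves (22) with $\kappa(a)=\lim_{\eta\to0}\mathcal N(G_\eta)<\infty$. The limit is positive because $\mathcal N_\delta(G_\eta)>0$ for small $\eta$.

*The case $b_n=n/3$.* Write $\gamma=\gamma(a)$ and fix $K\ge4$. By (16), the ranges $\rho_n\le2K$ and $\rho_n\ge\sqrt t/K$ contribute only $O(t^\gamma\ln K)$.

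Let $\chi$ be continuous, positive on $(1,2)$ and zero elsewhere, with $\int\chi(x)\,dx/x=1$. Outside the two ranges just discarded, $\int_K^{\sqrt t/K}\chi(L(\sigma_n)/\ell)\,d\ell/\ell=1$, and this integral never exceeds $1$. Inserting it and rescaling each term by $\ell$ gives
$$M_a(y;t)=\int_K^{\sqrt t/K}\ell^{3|a|}\big\langle\Pi(t/\ell^2)\,\chi(L(\sigma_n))\big\rangle_{y/\ell}\,\frac{d\ell}{\ell}+O(t^\gamma\ln K).\tag{23}$$

Apply the strong Markov property at $\sigma_n$. Because of the factor $\chi$, the elapsed time, the positions and the areas are then bounded.

Suppose gap $i$ closes first, and let $Z$ be the $n$ distinct positions that remain. The remaining exponents $a^{(i)}$ all exceed $(n-1)/3$, so the previous case applies to them, with
$$\gamma(a^{(i)})=\gamma-\tfrac12(3a_i-n).$$
This equals $\gamma$ if $a_i=n/3$ and is smaller otherwise. Define
$$G=\chi(L(\sigma_n))\,V(Z)\sum_{i:\,a_i=n/3}1_{\{\text{gap }i\text{ closes first}\}}\,\kappa(a^{(i)})\,s_i(\sigma_n)^{n/3},$$
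which is of type (b). Since $t/\ell^2\ge K^2$, the expectation in (23) equals
$$(t/\ell^2)^\gamma\Big[\langle G\rangle_{y/\ell}+o_K(1)\,P_{y/\ell}\big(L(\sigma_n)>1\big)\Big],$$
where $o_K(1)\to0$ as $K\to\infty$, uniformly in $y$, $\ell$ and $t$.

By (14) and (19), the bracket is $\ell^{-p_n}[V(y)\mathcal N(G)+o_K(1)]$. The powers of $\ell$ cancel, leaving
$$M_a(y;t)=t^\gamma\big[V(y)\mathcal N(G)+o_K(1)\big]\ln(\sqrt t/K^2)+O(t^\gamma\ln K).$$
Letting $t\to\infty$ and then $K\to\infty$ proves (22) with $\kappa(a)=\frac12\mathcal N(G)$.

Finally, $\mathcal N(G)\ge\mathcal N_\delta(G)>0$. Indeed, with positive probability $L(\delta)<1$, and any prescribed gap can then close first while $1<L<2$.

#### 3.2.4. Arbitrary exponents

Let $k$ be the number of indices with $3b_j\ge j$; these are $j=1,\dots,k$. The case $k=n$ has just been settled, so let $k<n$. By scaling we may take $\|y\|\le1$.

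By (16), the event $\rho_{k+1}>K$ contributes at most $CK^{3b_{k+1}-k-1}\Lambda_a(t)$ to $M_a$, and the exponent of $K$ is negative. For $K\ge2$ and $t>K^2$, its complement is the event $L(\sigma_{k+1})\le K$.

On that event we apply the strong Markov property at $\sigma_{k+1}$. Exactly $k$ gaps are still open. Let $S$ be the set of their indices, $a_S$ their exponents, and $Z$ the $k+1$ distinct positions. The elapsed time, the positions and the areas are bounded in terms of $K$, and the areas outside $S$ no longer change.

Call $S$ maximal if $a_S$ is a rearrangement of $b_1,\dots,b_k$. For maximal $S$, equation (22) applies and $\Lambda_{a_S}=\Lambda_a$. Every other $S$ contributes $o(\Lambda_a)$, by (17) and (18). Letting $t\to\infty$ and then $K\to\infty$ gives (3), with
$$A_a(y)=\Big\langle\kappa(a_S)\,V(Z)\prod_{i\notin S}s_i(\sigma_{k+1})^{a_i};\ S\text{ maximal}\Big\rangle_y .$$
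This is finite by (17). It is positive because the gaps can close in any prescribed order with positive probability. This completes the proof of (3).

### 3.3. Higher correlation functions

For $a=(1,\dots,1)$, the numbers $3b_j-j$ are $2,1,0,-1,\dots$. Hence $\gamma=3/2$ and $m=1$ for all $n\ge3$, which is (4). Two gaps stay open for a time of order $t$, a third closes on an intermediate scale, and all others close early. The fourth area therefore adds no second logarithm.

The hierarchy (7) gives a direct expression for the amplitudes:
$$c_n=\frac{4\sqrt3}{\pi^{3/2}}\int_{I_1\times\dots\times I_n}F_n(x)\,dx,\qquad F_3=V,\qquad F_n(x)=\sum_{i=1}^n\Big\langle\int_0^\zeta F_{n-1}(B^{(i)}(u))\,du\Big\rangle_x.\tag{24}$$
To justify this, we show that for $n\ge3$ and $t\ge2$,
$$\Psi_n(x;t)\le C(1+\|x\|)^{2n-3}\,t^{3/2}\ln t.\tag{25}$$

Each $\Psi_n$ increases with $t$. Its Laplace transform at $\lambda=1/t$ thus gives $\Psi_3(x;t)\le e\,t^3U(x/\sqrt t)$. By (12) and boundedness, $U\le CR^3\ln(2+1/R)$. This proves (25) for $n=3$.

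For $n\ge4$, equation (7), the induction hypothesis and $\zeta\le L(\zeta)^2$ give
$$\Psi_n(x;t)\le C\,t^{3/2}\ln t\,\big\langle(1+L(\zeta))^{2n-3}\big\rangle_x ,$$
where $L$ now refers to the $n$ motions $B_i$. By (14), the expectation is at most $C(1+\|x\|)^{2n-3}$, because $2n-3<p_{n-1}$ for $n\ge4$. This proves (25). Dominated convergence in (7) and (6), starting from (13), then yields (24).

The theorem also settles other points raised in [1]. The moment ratio used there to test gap scaling is, using $\langle s_1s_2\rangle\sim8t^{3/2}/(3\sqrt\pi)$,
$$\frac{\langle s_1s_2s_3\rangle\langle s_1\rangle}{\langle s_1s_2\rangle^2}\sim\frac{9\sqrt3}{8\sqrt\pi}\,\frac{\ln t}{\sqrt t}.$$
The moment $\langle s_1^2s_3\rangle$, which remained undetermined there, grows like $t^3$.

Moreover, $\gamma(2,2,2)=6$ and $\gamma(2,2,2,2)=7$. The relative variance of a single sample therefore grows like $t^3/\ln^2t$ for $s_1s_2s_3$, and like $t^4/\ln^2t$ for $s_1s_2s_3s_4$. This quantifies the rare-event problem reported for the direct simulations.

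## 4. Summary

Every mixed moment of the areas between coalescing Brownian walkers is asymptotic to a positive constant times $t^{\gamma}(\ln t)^m$, with $\gamma$ and $m\in\{0,1\}$ given by (2). For products of consecutive areas the exponents are $1,\frac32,\frac32,\frac32,\dots$, with a single logarithm from the third onwards. This establishes the multiscaling proposed in [1]. It confirms the logarithm observed for three areas, and shows that the parabola fitted for four areas is not the asymptotic law. For three areas, (11) gives the exact solution and (5) fixes both parameters of the logarithmic fit.

The proofs concern the continuum model analysed in [1]; we have not treated its lattice approximation. For $n\ge4$ the amplitudes are given by the convergent integrals (24), which we have not evaluated in closed form.
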